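\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumitem}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Bin}{\mathrm{Bin}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\title{A Short Proof of Fast Insertion for Bucketized Cuckoo Hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bucketized cuckoo hash table has $m$ bins of capacity $\ell$ and offers each key two random bins. It can hold keys up to a load factor $1-\epsilon^*$, where $\epsilon^*=(2/e)^{\ell+o(\ell)}$. Bell and Kuszmaul recently proved that, for every $\delta\in[.99^\ell,1]$, load factor $1-(1+\delta)\epsilon^*$ can be reached in expected time $O(\delta^{-1}(\epsilon^*)^{-1})$ per insertion.

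We give a short, self-contained proof of their theorem over its whole parameter range, using a lightly modified version of their algorithm. The proof rests on two estimates. The first bounds from below the chance that an insertion ends at its next step, and yields both the running time and the load factor. The second is a union bound showing that the keys which move repeatedly form a very sparse graph. The resulting failure probability is $e^{-\Omega(\ell)}/m$, in place of $O(\ell^{-6}/m)$.
\end{abstract}

\section{Introduction}

In \emph{bucketized cuckoo hashing} \cite{DW07}, there are $m$ bins with $\ell$ slots each, and a key $x$ must be stored in one of two independent random bins $h_1(x)$ and $h_2(x)$. A query therefore reads at most two bins. An insertion may have to make room by evicting a key to its other bin, which may force a further eviction, and so on.

The keys can be accommodated until only a fraction $\epsilon^*=(2/e)^{\ell+o(\ell)}$ of the slots is free. For a long time, no insertion algorithm was known to take expected time polynomial in $\epsilon^{-1}$ at load factors $1-\epsilon$ near this limit. Bell and Kuszmaul \cite{BK26} gave the first. Their main theorem \cite[Section 4]{BK26} allows $\epsilon=(1+\delta)\epsilon^*$ for any $\delta\in[.99^\ell,1]$, with expected insertion time $O(\delta^{-1}(\epsilon^*)^{-1})$.

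This paper gives a simpler proof that these guarantees can be achieved (Theorem \ref{thm:main}). The hypotheses are the same: $\ell$ exceeds a large constant and is at most $1.5\ln m$. The only outside tools are Chernoff bounds and McDiarmid's inequality.

\paragraph{What has to be proved?}
We use the three algorithmic ideas of \cite{BK26}. First, evict keys that have never moved, so that an insertion jumps between nearly uniform bins. Second, once the table is almost full, look one step ahead for a key whose second bin has room. Third, when a bin runs out of unmoved keys, fall back on ordinary cuckoo hashing with one slot per bin. The analysis has to show that the look-ahead succeeds quickly, that the target load is reached before the unmoved keys are used up, and that the fallback is cheap.

\paragraph{Part 1: One Estimate for Time and Load.}
Let $\mu\approx\epsilon^*\ell m$ be the expected number of slots that must stay empty because too few keys hash to their bin. Suppose that $f$ slots are free, that a fraction $\phi$ of the bins have room, and that $u$ hashes have never been looked at. Only these hashes can fill the free slots, so $u\phi$ is at least about $f-\mu$. But $u\phi/m$ is also roughly the probability that the look-ahead succeeds in a random bin. An insertion thus takes at most about $m/(f-\mu)$ steps on average (Lemma \ref{lem:progress}).

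The same bound settles the load factor. Its sum over $f$ is a harmonic series, and the sum is small enough that a constant fraction of the keys never move. In \cite{BK26}, the load factor needs its own argument, based on a five-case count of the unchecked keys. The time bound there needs two further tail estimates, for keys outside the table and for bins with two useful keys. None of these is needed here.

\paragraph{Part 2: Counting Subgraphs Directly.}
The keys that use the fallback form a graph whose edges depend on the entire run. Bell and Kuszmaul control their version of this graph by coupling it to a graph with an explicit distribution, first for a warmup algorithm and then for the full one. We instead fix a candidate subgraph and condition on the hashes of its keys. For the subgraph to appear, the \emph{other} keys must hit a fixed set of bins unusually often or unusually rarely. Two Chernoff bounds show that this is unlikely (Lemma \ref{lem:subgraph}). This replaces both couplings, and no warmup algorithm is required.

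\paragraph{Related work.}
Pagh and Rodler \cite{PR04} analyzed cuckoo hashing with $\ell=1$, and our description of eviction chains is theirs. For larger bins, Dietzfelbinger and Weidling \cite{DW07} showed that breadth-first search takes expected time $\epsilon^{-O(\log\log\epsilon^{-1})}$ for a suitable $\ell=\Theta(\log\epsilon^{-1})$. Frieze and Petti \cite{FP18} analyzed a random walk for $\epsilon=\Omega(\sqrt{\log\ell/\ell})$. The load threshold for fixed $\ell$ was determined in \cite{CSW07,FR07}. Running an ordinary cuckoo table inside the slots of a larger table is an idea used earlier by Kuszmaul and Mitzenmacher \cite{KM25} for $d$-ary cuckoo hashing.

The closest work is \cite{BK26}. Besides the design of the algorithm, we take from it the comparison of $\epsilon^*$ with the slots that must stay empty, the observation that any further free slots have unused hashes pointing at them, and the plan of counting paths and bicyclic subgraphs in a corruption graph. That paper also has separate theorems on predicting a key's bin and on random-walk insertion, which we do not revisit. More recently, Liu \cite{Liu26} adapted its eviction rule to cuckoo filters, building on its analysis. Krapivin and Kuszmaul \cite{KK26} obtained $O(\log\epsilon^{-1})$-time operations in a different table, in which the two bins of a key are strongly correlated.

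\section{Preliminaries}

\subsection{Definitions and Notation}

Let $n=\ell m$. We fix a sequence of $n$ distinct keys, called \underline{balls}, whose $2n$ hashes are independent and uniform in $[m]$. A bin is \underline{full} if it holds at least $\ell$ balls. Evaluating a hash and testing whether a bin is full take constant time.

\begin{definition}
Let $(1-\epsilon^*)n$ be the length of the longest prefix of the sequence that can be stored with every ball in one of its two bins and at most $\ell$ balls per bin.
\end{definition}

From now on $\epsilon^*$ is this random variable; the introduction used the same symbol for its mean. We always assume $\ell_0\le\ell\le1.5\ln m$, where $\ell_0$ is a large absolute constant. Implied constants are absolute, and $o(1)$ tends to zero as $\ell\to\infty$, uniformly over the allowed $m$. An event holds \underline{with high probability} if, for every fixed $c$, it fails with probability $O_c(m^{-c})$.

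We use two standard inequalities (see, e.g., \cite{McD89}).
\begin{itemize}
\item \emph{Chernoff.} Fix $0<\alpha<\beta$. There is a $c>0$ such that, for every $s>0$ and every binomial variable $Z$, we have $\P(Z\ge\beta s)\le e^{-cs}$ if $\E[Z]\le\alpha s$, and $\P(Z\le\alpha s)\le e^{-cs}$ if $\E[Z]\ge\beta s$.
\item \emph{McDiarmid.} If $Z$ is a function of $t$ independent variables, each of which can change $Z$ by at most $1$, then $\P(Z>\E[Z]+a)\le e^{-2a^2/t}$ for all $a>0$.
\end{itemize}

\subsection{Bounding the Number of Leftover Slots}

\begin{definition}
If each bin $b$ occurs $d_b$ times in a list of bins, the list has $\sum_b\max(0,\ell-d_b)$ \underline{leftover slots}. Let $\Lambda_t$ be this number for $t$ independent uniform bins. Let $\Lambda$ be this number for the $2n$ hashes of our balls, and let $\mu=\E[\Lambda]$.
\end{definition}

No assignment puts more balls in a bin than there are hashes pointing to it. Hence $\Lambda\le\epsilon^*n$, and
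\begin{equation}\label{eq:mu}
\mu\le\E[\epsilon^*]\,n.
\end{equation}
The following routine estimates are proved in Appendix \ref{app}.

\begin{restatable}{lemma}{leftover}\label{lem:leftover}
If $1.6n\le t\le2n$, then $\E[\Lambda_t]\le.88^\ell n$, and $\Lambda_t\le\E[\Lambda_t]+m^{.51}$ with high probability. Moreover, $.99^\ell\mu\ge.728^\ell n\ge m^{.52}$.
\end{restatable}

\section{The Algorithm: Fresh Evictions with Look-Ahead}

This section defines the algorithm and proves the following guarantees for it.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $\ell_0\le\ell\le1.5\ln m$ and $\delta\in[.99^\ell,1]$. With probability at least $1-e^{-\Omega(\ell)}/m$, the algorithm reaches load factor $1-(1+\delta)\E[\epsilon^*]$ without failing. An insertion made along the way at load factor $1-\epsilon$ performs $O(\epsilon^{-1})$ expected evictions if $\epsilon\ge.9^\ell$, and
\[
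O\big((\epsilon-\E[\epsilon^*])^{-1}\ell^{-1}\big)\le O\big(\delta^{-1}(\E[\epsilon^*])^{-1}\ell^{-1}\big)
\]
expected evictions if $\epsilon\le.9^\ell$. Each eviction takes $O(\ell)$ time, and the expected total number of evictions is $O(\ell m)$.
\end{restatable}

As in \cite{BK26}, the expectations are unconditional. A failing insertion is charged for its evictions up to the failure, and nothing happens afterwards.

\subsection{Algorithm Definition and Basic Properties}

By \underline{insertion $f$} we mean the insertion that starts with $f$ free slots. We analyze insertions $f=n,n-1,\ldots$ for as long as $f\ge(1+.99^\ell)\mu$. By \eqref{eq:mu}, these include all the insertions in the theorem. By Lemma \ref{lem:leftover}, they satisfy
\begin{equation}\label{eq:gap}
f-\mu\ge.99^\ell f/2\qquad\text{and}\qquad f-\mu\ge.728^\ell n\ge m^{.52}.
\end{equation}
Let $f_0=.9^\ell n$. Insertion $f$ is \underline{early} if $f>f_0$, and \underline{late} otherwise.

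Every stored ball is labeled \underline{fresh}, \underline{settled}, or \underline{roaming}. A bin is \underline{corrupt} if it holds $\ell-1$ settled balls. It is convenient to let a bin hold $\ell+1$ balls temporarily, with the extra ball kept in a register.

To insert $x$, label it fresh and put it in $h_1(x)$. Then, while some bin $B$ holds $\ell+1$ balls, do the following.
\begin{enumerate}
\item List the fresh balls of $B$ in random order. If the insertion is late, go down the list and \underline{check} whether each ball's second bin is non-full. Stop at the first success, and call that ball $y$. If the insertion is early or no check succeeds, let $y$ be the first ball on the list. Evict $y$ from $B$.
\item If $h_2(y)$ is not corrupt, label $y$ settled and put it there.
\item Otherwise, label $y$ roaming and put it in $h_2(y)$. Whenever a roaming ball arrives in a bin that already has one, evict the one that was there and put it in its other bin. We call this sequence of moves a \underline{chain}.
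\end{enumerate}
The move of $y$ to $h_2(y)$ is a \underline{look-ahead move} if it follows a successful check. Otherwise it is a \underline{throw}, with \underline{target} $h_2(y)$. The initial placement of $x$ also counts as a throw, with target $h_1(x)$. The algorithm declares failure if the total number of throws is about to exceed $1.9n$, or if a single chain is about to exceed $\sqrt m$ evictions.

Compared with \cite[Section 4]{BK26}, we switch on the look-ahead at a fixed load, use labels in place of slot positions, and have different failure rules. We also let the look-ahead see every fresh ball of the bin, like the variant in \cite[Section 5]{BK26}, instead of only the first $\ell-1$ slots.\footnote{The labels need no extra memory. Both bins of a roaming ball are full, as is the first bin of a settled ball, so in a non-full bin the hashes determine the labels. In a full bin, keep the roaming ball last. It then suffices to record whether there is one, and how many of the interchangeable balls with $h_1=h_2$ are fresh. These $O(\log\ell)$ bits can be stored in the relative order of pairs of keys, as in \cite{Mun86}.}

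A bin never keeps more than $\ell-1$ settled balls and one roaming ball, so Step 1 always finds a fresh ball. After Step 1, every bin holds at most $\ell$ balls. Step 2, or a completed Step 3, then raises the load of exactly one bin by one and leaves the other loads unchanged. In particular, full bins stay full. Each placement or eviction takes $O(\ell)$ time.

A hash is \underline{revealed} when its ball is first sent to a bin using that hash.

\begin{lemma}\label{lem:basic}
If a throw or look-ahead move goes to a bin that is non-full or contains a fresh ball, then that is the bin whose load rises. Consequently, a move to a non-full bin ends the insertion, and every non-full bin holds at least as many balls as there are revealed hashes pointing to it.
\end{lemma}
\begin{proof}
The load can rise elsewhere only if the destination already holds $\ell-1$ settled balls and a roaming ball. Such a bin is full and has no fresh ball. A bin that is non-full now has always been non-full, so its load rose each time a hash pointing to it was revealed.
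\end{proof}

The \underline{history} consists of the random orders, revealed hashes, and check outcomes so far. It determines everything the algorithm has done. The moment \underline{just before a throw} is the one at which the ball has been chosen and is in no bin, but the target is not yet revealed. At such a moment in insertion $f$, exactly $f$ slots are free and exactly $f$ of the $n$ balls are in no bin.

Let $W$ be the set of non-full bins when the first late insertion starts. Then $|W|\le f_0=o(m)$.

\begin{lemma}\label{lem:random}
Condition on the history just before a throw. The unrevealed hashes are independent. Each unchecked one is uniform in $[m]$, and each checked one is uniform in some set of full bins that contains $[m]\setminus W$. In particular, each takes any given value with probability at most $1.01/m$. If we also condition on the hashes of a fixed set of balls, all of this remains true for the other balls.
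\end{lemma}
\begin{proof}
For a fixed history, each reveal or check confines a single hash to a fixed set. The hash values that produce this history therefore form a product set, on which the conditional distribution is uniform. A hash whose check succeeds is revealed at once. A failed check confines the hash to the bins that are full at that time. These include all bins outside $W$, and they stay full. Finally, fixing some coordinates of a product distribution does not affect the others.
\end{proof}

\subsection{The Number of Throws}

Call a throw \underline{typical} if the conditional expectation of $\Lambda$, given the history just before the throw, is at most $\mu+m^{.51}+1$.

\begin{lemma}\label{lem:typical}
With high probability, every throw is typical.
\end{lemma}
\begin{proof}
Let $M_s$ be the conditional expectation of $\Lambda$ given the history just before the $s$th throw, or given the final history if there is no such throw. Put $a=\mu+m^{.51}$. By the inequalities of Markov and Jensen,
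\[
\P(M_s>a+1)\le\E[\max(0,M_s-a)]\le\E[\max(0,\Lambda-a)]\le n\,\P(\Lambda>a).
\]
Apply Lemma \ref{lem:leftover} and sum over $s\le1.9n$.
\end{proof}

We come to the first of the two main estimates. Define
\[
p_f=\begin{cases}f/n&\text{if insertion $f$ is early,}\\ .9(f-\mu)/m&\text{if insertion $f$ is late.}\end{cases}
\]

\begin{lemma}\label{lem:progress}
Given the history just before a typical throw of insertion $f$, that throw is the last of the insertion with probability at least $p_f$.
\end{lemma}
\begin{proof}
Let $F$ be the set of non-full bins and let $\phi=|F|/m$, so that $f/n\le\phi\le f/m$. In an early insertion the target is uniform, and it lies in $F$ with probability $\phi\ge p_f$.

Now suppose that the insertion is late. Let $u_b\le\ell$ be the number of fresh balls in bin $b$ whose second hash is unchecked, and let $u=\sum_{b\notin W}u_b$. We first bound $u\phi$ from below. Counting leftover slots in $F$ alone, Lemma \ref{lem:basic} gives
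\[
\Lambda\ge f-\#\{\text{unrevealed hashes that point into }F\}.
\]
By Lemma \ref{lem:random}, an unrevealed hash points into $F$ with probability $0$ if it has been checked, and $\phi$ otherwise. The number of hashes of the second kind is at most $u+\ell|W|+2f\le u+2\ell f_0$, where the three terms account for balls in bins outside $W$, in bins of $W$, and in no bin. Take conditional expectations. Since the throw is typical,
\begin{equation}\label{eq:supply}
u\phi\ge f-\mu-m^{.51}-1-2\ell f_0\phi=(1-o(1))(f-\mu).
\end{equation}
The last step uses \eqref{eq:gap} and $2\ell f_0\phi\le2\ell^2(.9)^\ell f$.

Each bin $b\notin W$ is full, and is the target with probability at least $1/m$. Independently of the target, one of its $u_b$ unchecked balls has its second hash in $F$ with probability $1-(1-\phi)^{u_b}\ge(1-\ell\phi)u_b\phi$. If both events occur, then by Lemma \ref{lem:basic} Step 1 runs next on $b$. Some check succeeds, and the insertion ends without another throw. These cases are disjoint for different $b$, so their total probability is at least $(1-\ell\phi)u\phi/m$. This is at least $p_f$, by \eqref{eq:supply} and $\ell\phi\le\ell^2(.9)^\ell=o(1)$.
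\end{proof}

Let $N_f$ be the number of throws in insertion $f$. Lemma \ref{lem:progress} controls both the individual $N_f$ and their sum.

\begin{lemma}\label{lem:throws}
We have $\E[N_f^2]=O(p_f^{-2})$ for every $f$. With high probability $\sum_fN_f\le1.89n$, so the limit on throws causes no failure.
\end{lemma}
\begin{proof}
Let $N_f'$ count the typical throws of insertion $f$. Given everything that happened before this insertion, Lemma \ref{lem:progress} shows that $N_f'$ is dominated by a geometric variable of mean $1/p_f$. With high probability $N_f=N_f'$ for all $f$, and $N_f\le1.9n$ always. Thus $\E[N_f^2]\le2p_f^{-2}+O(1)$.

The targets of the early throws are independent and uniform. Let $t=\lceil1.6n\rceil$, and pad the list of these targets with independent uniform bins if it has fewer than $t$ entries. If there is a $(t+1)$st early throw, then more than $f_0$ slots are free just before it. By Lemma \ref{lem:basic}, the first $t$ entries then have more than $f_0$ leftover slots. Since $f_0>.88^\ell n+m^{.51}$, Lemma \ref{lem:leftover} shows that with high probability there are at most $t$ early throws.

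For the late insertions, \eqref{eq:gap} and $\ln(.9/.728)<.213$ give
\[
\sum_{f\text{ late}}\frac1{p_f}=\frac m{.9}\sum_{f\text{ late}}\frac1{f-\mu}\le\frac m{.9}\left(1+\ln\frac{.9^\ell n}{.728^\ell n}\right)\le.24n.
\]
Put $\lambda=m^{-1/2}$, so that $\lambda/p_f=O(m^{-.02})$ by \eqref{eq:gap}. A geometric variable $Z$ of mean $1/p_f$ satisfies
\[
\E[e^{\lambda Z}]=\frac{p_f}{p_f-(1-e^{-\lambda})}\le\frac1{1-\lambda/p_f}\le e^{1.1\lambda/p_f}.
\]
Applying this to one insertion at a time, and then using Markov's inequality, we obtain
\[
\P\Big(\sum_{f\text{ late}}N_f'\ge.28n\Big)\le e^{\lambda(1.1\cdot.24-.28)n}=e^{-.016\,\ell\sqrt m}.
\]
So with high probability there are at most $t+.28n\le1.89n$ throws in all.
\end{proof}

\subsection{The Corruption Graph}

It remains to control the chains. The \underline{corruption graph} $G$ is the multigraph on $[m]$ with an edge $\{h_1(y),h_2(y)\}$ for each ball $y$ that ever becomes roaming. Loops are allowed. Our second main estimate says that $G$ contains a given graph of small degree no more often than a very sparse random graph would.

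\begin{lemma}\label{lem:subgraph}
There is a $\theta=e^{-\Omega(\ell)}$ such that every multigraph $H$ on $[m]$ with $k\ge1$ edges and maximum degree at most $4$ satisfies $\P(H\subseteq G)\le(\theta/m)^k$.
\end{lemma}
\begin{proof}
Assign distinct balls to the edges of $H$, and choose which end of each edge is to be the second hash. There are at most $(2n)^k$ ways to do so. For each, the chosen balls have the prescribed hashes with probability $m^{-2k}$. Condition on this event, and let $S$ be the set of their second hashes, so that $k/4\le|S|\le k$. If all the chosen balls become roaming, then every bin of $S$ becomes corrupt.

Consider only the balls that were not chosen. Call a bin \underline{starved} if it is the first hash of fewer than $.98\ell$ of those scheduled for early insertions. Call it \underline{flooded} if at least $.97\ell$ of the unchosen balls are thrown to it using their second hash.

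Every corrupt bin is starved or flooded. Indeed, by Lemma \ref{lem:basic}, a bin that is not starved holds at least $.98\ell$ balls before any late insertion starts, and so receives at most $.02\ell$ look-ahead moves. At most $4$ of its settled balls are chosen. If it has $\ell-1$ settled balls, then at least $.98\ell-5\ge.97\ell$ of them are unchosen balls that arrived by a throw.

Hence some $T\subseteq S$ with $|T|\ge k/8$ consists entirely of starved bins or entirely of flooded bins. For a fixed $T$, each alternative has probability at most $e^{-c\ell|T|}$, with $c>0$ an absolute constant, by a Chernoff bound:
\begin{itemize}
\item Since $k\le2m$, at least $n-f_0-k\ge.99n$ unchosen balls are scheduled for early insertions. The number with first hash in $T$ is binomial with mean at least $.99\ell|T|$. If all of $T$ is starved, this number is below $.98\ell|T|$.
\item A ball is thrown at most once using each hash, and its first hash comes first. So at most $1.9n/2=.95n$ throws use second hashes. By Lemma \ref{lem:random}, each such throw of an unchosen ball hits $T$ with probability at most $1.01|T|/m$, whatever happened before. The number of hits is thus dominated by a binomial with mean at most $.96\ell|T|$. If all of $T$ is flooded, this number is at least $.97\ell|T|$.
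\end{itemize}
There are at most $2^{k+1}$ choices of $T$ and of the alternative. Therefore
\[
\P(H\subseteq G)\le(2n)^k\,m^{-2k}\,2^{k+1}e^{-c\ell k/8}\le\left(\frac{8\ell e^{-c\ell/8}}m\right)^k.\qedhere
\]
\end{proof}

A \underline{path} has distinct vertices and may have no edges. A \underline{lollipop from $b$} is a path starting at $b$, together with one more edge joining its last vertex to a vertex of the path. A \underline{bicycle} is a path together with two more edges, one joining each end to a vertex of the path. All three have maximum degree at most $4$, so a union bound gives the following.

\begin{corollary}\label{cor:shapes}
For every bin $b$ and every $k\ge0$,
\begin{align*}
\P(G\text{ has a path of $k$ edges from }b)&\le m^k(\theta/m)^k=\theta^k,\\
\P(G\text{ has a lollipop from }b)&\le\sum_{j\ge0}m^j(j+1)(\theta/m)^{j+1}=O(\theta/m),\\
\P(G\text{ has a bicycle})&\le\sum_{j\ge0}m^{j+1}(j+1)^2(\theta/m)^{j+2}=O(\theta^2/m).
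\end{align*}
\end{corollary}

These are the shapes that govern an ordinary cuckoo insertion \cite{PR04}. We include the argument for completeness.

\begin{lemma}\label{lem:chain}
Consider a chain started by $y$, and ignore the limit on its length. Let $J\subseteq G$ be the graph of the balls that were already roaming. If $J$ has no lollipop from $h_2(y)$, then the evicted balls form a path in $J$ from $h_2(y)$. If $G$ has no bicycle, then the bins visited lie on one path of $G$, and each is visited at most twice.
\end{lemma}
\begin{proof}
As long as the bins $v_1=h_2(y),v_2,\ldots$ of the chain are distinct, the evicted balls form a path in $J$. Suppose the first repetition occurs when the ball evicted from $v_k$ goes to $v_j$, with $j\le k$. This exhibits a lollipop from $h_2(y)$ in $J$. The chain then retraces $v_j,v_{j-1},\ldots,v_1$, evicts $y$, and continues through bins $w_1=h_1(y),w_2,\ldots$. As long as these bins are new, $v_k,\ldots,v_1,w_1,w_2,\ldots$ is a path in $G$. The first $w_i$ that is not new would complete a bicycle.
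\end{proof}

\subsection{Run-Time Analysis}

For a graph $J$ and a bin $b$, let $C_J(b)$ be the largest number of edges on a path from $b$ in $J$, plus $\sqrt m$ if $J$ has a lollipop from $b$. Adding edges to $J$ cannot decrease $C_J(b)$. Let $C=\frac1m\sum_bC_G(b)$. By convexity and Corollary \ref{cor:shapes},
\begin{equation}\label{eq:C}
\E[C^2]\le\max_b\E[C_G(b)^2]\le2\sum_{k\ge1}k^2\theta^k+2m\cdot O(\theta/m)=O(1).
\end{equation}

\begin{lemma}\label{lem:cost}
Insertion $f$ performs at most $\E[N_f(1+1.01C)]$ evictions in expectation.
\end{lemma}
\begin{proof}
Step 1 runs at most once after each throw, so it accounts for at most $N_f$ evictions. A look-ahead move causes no further eviction. Let $J_i\subseteq G$ be the graph of roaming balls just before the $i$th throw of the insertion; it is determined by the history. If the target is $b$, then any resulting chain makes at most $C_{J_i}(b)$ evictions, by Lemma \ref{lem:chain} and the limit of $\sqrt m$. By Lemma \ref{lem:random}, the expected number of evictions in chains is thus at most
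\[
\sum_{i\ge1}\E\Big[\mathbf 1_{N_f\ge i}\cdot\frac{1.01}m\sum_bC_{J_i}(b)\Big]\le1.01\,\E[N_fC].\qedhere
\]
\end{proof}

We can now prove the theorem.

\mainthm*
\begin{proof}
By Lemma \ref{lem:throws}, the limit on throws causes a failure with probability $O(m^{-2})$. By Lemma \ref{lem:chain}, a chain can fail only if $G$ has a bicycle or a path with at least $\sqrt m/2$ vertices. By Corollary \ref{cor:shapes} and $1/m\le e^{-\ell/1.5}$, the total failure probability is at most
\[
O(m^{-2})+O(\theta^2/m)+m\theta^{\sqrt m/2-1}=e^{-\Omega(\ell)}/m.
\]
If there is no failure, the table ends with fewer than $(1+.99^\ell)\mu\le(1+\delta)\E[\epsilon^*]n$ free slots.

Consider insertion $f=\epsilon n$. By Lemmas \ref{lem:cost} and \ref{lem:throws}, the bound \eqref{eq:C}, and Cauchy--Schwarz, its expected number of evictions is at most
\[
\sqrt{\E[N_f^2]\,\E[(1+1.01C)^2]}=O(1/p_f).
\]
If $\epsilon>.9^\ell$, then $p_f=\epsilon$. If $\epsilon\le.9^\ell$, then by \eqref{eq:mu},
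\[
p_f=.9\ell(\epsilon-\mu/n)\ge.9\ell(\epsilon-\E[\epsilon^*])\ge.9\ell\delta\,\E[\epsilon^*].
\]
In the boundary case $\epsilon=.9^\ell$ we also have $p_f\ge\epsilon$, because $\mu/n\le.88^\ell$.

Finally, $\sum_fN_f\le1.9n$ always holds. Summing Lemma \ref{lem:cost} over $f$ bounds the expected total number of evictions by $1.9n(1+1.01\E[C])=O(n)$.
\end{proof}

A successful run exhibits a valid assignment, so the proof also shows that
\[
\mu\le\E[\epsilon^*]\,n\le(1+.99^\ell)\mu+O(1).
\]
In particular, $\E[\epsilon^*]=O(.88^\ell)$. The $O(\ell/.9^\ell)$ expected time of an early insertion is therefore $O(1/\E[\epsilon^*])$, and every insertion in Theorem \ref{thm:main} takes expected time $O(\delta^{-1}(\E[\epsilon^*])^{-1})$.

\begin{thebibliography}{CSW07}

\bibitem[BK26]{BK26}
Tolson Bell and William Kuszmaul.
Fast insertion for bucketized cuckoo hashing.
arXiv preprint, July 2026.

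\bibitem[CSW07]{CSW07}
Julie Anne Cain, Peter Sanders, and Nick Wormald.
The random graph threshold for $k$-orientability and a fast algorithm for optimal multiple-choice allocation.
In \emph{Proceedings of SODA}, 2007.

\bibitem[DW07]{DW07}
Martin Dietzfelbinger and Christoph Weidling.
Balanced allocation and dictionaries with tightly packed constant size bins.
\emph{Theoretical Computer Science}, 380:47--68, 2007.

\bibitem[FP18]{FP18}
Alan Frieze and Samantha Petti.
Balanced allocation through random walk.
\emph{Information Processing Letters}, 2018. arXiv:1708.04945.

\bibitem[FR07]{FR07}
Daniel Fernholz and Vijaya Ramachandran.
The $k$-orientability thresholds for $G_{n,p}$.
In \emph{Proceedings of SODA}, 2007.

\bibitem[KK26]{KK26}
Andrew Krapivin and William Kuszmaul.
Optimal worst-case open addressing: Braided cuckoo hashing.
arXiv:2610.33229, 2026.

\bibitem[KM25]{KM25}
William Kuszmaul and Michael Mitzenmacher.
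Efficient $d$-ary cuckoo hashing at high load factors by bubbling up.
In \emph{Proceedings of SODA}, 2025. arXiv:2501.02312.

\bibitem[Liu26]{Liu26}
Min Liu.
Fresh-priority eviction for cuckoo filters: Exploiting latent randomness under XOR hashing.
arXiv:2611.01599, 2026.

\bibitem[McD89]{McD89}
Colin McDiarmid.
On the method of bounded differences.
In \emph{Surveys in Combinatorics}, pages 148--188. Cambridge University Press, 1989.

\bibitem[Mun86]{Mun86}
J.~Ian Munro.
An implicit data structure supporting insertion, deletion, and search in $O(\log^2 n)$ time.
\emph{Journal of Computer and System Sciences}, 33:66--74, 1986.

\bibitem[PR04]{PR04}
Rasmus Pagh and Flemming Friche Rodler.
Cuckoo hashing.
\emph{Journal of Algorithms}, 51:122--144, 2004.

\end{thebibliography}

\appendix
\section{Appendix}\label{app}

\leftover*
\begin{proof}
Let $Z\sim\Bin(t,1/m)$. By Markov's inequality,
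\[
\E[\Lambda_t]\le n\,\P(Z\le\ell)\le n\,1.6^\ell\,\E[1.6^{-Z}]\le n\,1.6^\ell e^{-.375t/m}\le n\,(1.6e^{-.6})^\ell\le.88^\ell n.
\]
Changing one entry of the list changes $\Lambda_t$ by at most $1$. McDiarmid's inequality gives
\[
\P(\Lambda_t>\E[\Lambda_t]+m^{.51})\le e^{-m^{.02}/\ell},
\]
which decays faster than any power of $m$ because $\ell\le1.5\ln m$.

For the lower bound, a bin with exactly $\ell-1$ hashes has a leftover slot. Since $\ell^2/m=o(1)$, Stirling's formula gives
\[
\mu\ge m\binom{2n}{\ell-1}m^{-(\ell-1)}\Big(1-\frac1m\Big)^{2n}=(1-o(1))\,m\,e^{-2\ell}\frac{(2\ell)^{\ell-1}}{(\ell-1)!}=\Omega\big(n(2/e)^\ell\ell^{-3/2}\big).
\]
As $.99\cdot2/e>.728$, it follows that $.99^\ell\mu\ge.728^\ell n$ for large $\ell$. Finally, $.728^\ell\ge m^{1.5\ln(.728)}\ge m^{-.48}$.
\end{proof}

\end{document}
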